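# Optimal Composable Sketches for All Sublinear Frequency Statistics

Claude

*Autonomous unpublished manuscript*

## Abstract

Cohen (2016) extended the double-logarithmic size of HyperLogLog to frequency statistics in the soft capping span. For other concave functions, including the caps $\min\{T,w\}$, her sketches leave a relative error of about 12%.

We remove this error floor and also drop concavity. Whenever $f(w)$ is nondecreasing and $f(w)/w$ is nonincreasing, a composable sketch of $\log_2\log_2 n+O(\epsilon^{-2}\log(1/\delta))$ bits estimates the $f$-statistic within relative error $\epsilon$ with probability $1-\delta$. This is optimal up to a constant factor for every nonlinear such $f$. We also determine the optimal size of a sketch that answers all concave statistics at once. Finally, a nondecreasing $f$ has constant-factor composable sketches of $\log_2\log_2 n+O(1)$ bits exactly when it is within a constant factor of a concave function.

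## 1 Introduction

A data set $W$ is a multiset of (key, value) elements. Keys come from a countably infinite domain, and values are scaled to be at least $1$. The weight $w_x$ is the total value of the elements with key $x$. The *$f$-statistic* is
$$f(W)=\sum_x f(w_x),$$
where $f(0)=0$ and we normalize $f(1)=1$. Logarithms are base 2.

Call $f$ *sublinear* if $f(w)$ is nondecreasing and $f(w)/w$ is nonincreasing. Every nonnegative concave function on $(0,\infty)$ is sublinear, for example $w^p$ with $0\le p\le1$, $\log(1+w)$, and $\mathsf{cap}_T(w)=\min\{T,w\}$. The class is also closed under pointwise maxima, so it contains nonconcave functions. We are given a bound $n\ge4$ on $f(W)$. For sublinear $f$, any bound on $\mathsf{Sum}(W)=\sum_xw_x$ will do.

As in [8, 11], random hash functions are available for free. Once they are fixed, a *composable sketch of size $s$* consists of:

- a commutative monoid with at most $2^s$ states;
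- a mapping of elements to states, which may use fresh coins for each element;
- an estimator defined on states.

The sketch of $W$ is the sum of the images of its elements. Merges can therefore be done in any order, and the size bound holds in the worst case. We count stored bits only, and do not bound processing time.

Cohen [8] sketched the *soft capping span*, the nonnegative combinations of the functions $1-e^{-w/T}$, by a reduction to distinct counting. Her size bound is $O(\epsilon^{-2}+\log\log n)$, with an extra factor $\log(1/\epsilon)$ on the first term in the max-distinct construction. Other concave functions are handled by signed combinations, which leave an error of about 12%. She asked for the precise tradeoff for $\mathsf{cap}_1$, and whether such sketching is confined to sublinear statistics.

Pettie and Wang [18] later used subordinators to emulate distinct counters exactly. Their class is again the soft capping span, together with the distinct count and the sum. Sampling covers all concave functions, but it stores key identifiers and takes two passes over distributed data [7, 9]. General linear sketches [3] have size $\mathrm{poly}(\epsilon^{-1}\log n)$. For *constant* $T$, Chen, Indyk and Woodruff [6] estimate $\mathsf{cap}_T$ over a stream in $O(\epsilon^{-2}+\log n)$ bits, hash functions included. To our knowledge, none of the earlier work attains $O(\epsilon^{-2}+\log\log n)$ bits for arbitrary caps.

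### Contributions overview and organization

Throughout, $\epsilon,\delta\in(0,1/3]$.

**Theorem 1.1.** *Every sublinear $f$ has a composable sketch of size*
$$\log\log n+O(\epsilon^{-2}\log(1/\delta))$$
*that estimates $f(W)$ within relative error $\epsilon$ with probability at least $1-\delta$. The hidden constant does not depend on $f$.*

**Theorem 1.2.** *For data with $\mathsf{Sum}(W)\le n$, there is a composable sketch of size $O(\epsilon^{-2}\log n\,\log\frac{\log n}{\delta})$ that, with probability at least $1-\delta$, estimates $f(W)$ within relative error $\epsilon$ for all nonnegative concave $f$ simultaneously.*

**Theorem 1.3.** *Let $\epsilon$ be small enough and $n\ge C(\epsilon^{-1}\log(1/\delta))^{10}$. The size in Theorem 1.2 is optimal up to a constant factor. So is the size in Theorem 1.1, for each sublinear $f$ that is not the identity on $[1,\infty)$. In the latter statement the constants may depend on $f$.*

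**Theorem 1.4.** *A nondecreasing $f$ has, for all $n$, composable sketches of size $\log\log n+O(1)$ that estimate $f(W)$ within a constant factor with probability $2/3$, if and only if $f$ is within a constant factor on $[1,\infty)$ of a nonnegative concave function on $(0,\infty)$.*

The upper bounds rest on one idea: most samples need only a crude measurement of their weight. We measure a sample to accuracy $1/R$ with $R\,\mathrm{polylog}\,R$ bits, independently of $n$. Multilevel Monte Carlo [12, 13] then cancels the bias of many crude measurements using a few fine ones.

Section 2 splits $f$ into soft caps and thresholds. Sections 3 and 4 measure the two parts at a known sampling rate. Section 5 removes the need to know the rate and proves Theorem 1.1. Sections 6, 7 and 8 prove Theorems 1.2, 1.3 and 1.4.

## 2 The soft-cap and threshold transform

Let $f$ be sublinear. Replace it by $w$ on $[0,1]$ and by $\min\{f,n\}$ on $[1,\infty)$. This preserves sublinearity and the value of $f(W)$.

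For a measure $\lambda$ on $(0,\infty)$, write
$$\langle\lambda\rangle(w)=\int\min\{1,w/T\}\,\lambda(dT),\qquad \tilde\lambda(w)=\int(1-e^{-w/T})\,\lambda(dT).$$
We identify a function $\kappa$ with the measure $\kappa(T)\,dT$. For $\lambda\ge0$ we have $(1-1/e)\langle\lambda\rangle\le\tilde\lambda\le\langle\lambda\rangle$.

**Lemma 2.1.** *There are a finite signed measure $\sigma$ and an integrable function $\kappa$ such that*
$$f(w)=\tilde\sigma(w)+\int_0^w\kappa(T)\,dT .$$
*Moreover $|w\kappa(w)|\le19f(w)$, and $\lambda=|\sigma|+|\kappa|$ satisfies $f\le\langle\lambda\rangle\le64f$.*

The partition in the proof is a variant of the discretizing sequences of interpolation theory [4].

*Proof.* Put $\rho(w)=f(w)/w$ and $\rho(0)=1$. For $w<w'$ we have $0\le f(w')-f(w)\le\rho(w)(w'-w)$. Hence $f$ is Lipschitz and $0\le f'\le\rho$ almost everywhere.

Starting from $\tau_0=0$, cut the half-line into intervals $[\tau_j,\tau_{j+1})$ of two alternating kinds. A *steep* interval ($j$ even) ends when $\rho$ has halved. A *flat* interval ($j$ odd) ends when $f$ has doubled. Since $f$ is bounded, there are finitely many intervals, and the last is flat and infinite. By construction,
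$$f(\tau_{j+2})\ge2f(\tau_j),\qquad \rho(\tau_{j+2})\le\rho(\tau_j)/2.\tag{1}$$

Let $\theta$ equal $\rho$ on steep intervals and $0$ on flat ones. Define $\sigma(dT)=-T\,d\theta(T)$ and $\kappa_0=f'-\theta$. By Fubini, $\langle\sigma\rangle(w)=\int_0^w\theta$, so
$$f(w)=\langle\sigma\rangle(w)+\int_0^w\kappa_0 .$$
Here $\kappa_0=w\rho'$ on steep intervals and $\kappa_0=f'$ on flat ones. In both cases $|w\kappa_0|\le f$.

If $(y,y')$ lies within one interval, then
$$\int_y^{y'}|\kappa_0|\le f(y'),\qquad \int_y^{y'}\frac{|\kappa_0(T)|}{T}\,dT\le\rho(y).\tag{2}$$
On a steep interval the integrals are at most $y'(\rho(y)-\rho(y'))$ and $\rho(y)-\rho(y')$, and $\rho(y)\le2\rho(y')$. On a flat interval they are at most $f(y')-f(y)$ and $(f(y')-f(y))/y$, and $f(y')\le2f(y)$. This proves (2).

By (1), $\sum_{\tau_j\le w}f(\tau_j)\le4f(w)$ and $w\sum_{\tau_j>w}\rho(\tau_j)\le4f(w)$. Cutting at $w$ and at the $\tau_j$ and applying (2) gives $\langle|\kappa_0|\rangle\le10f$. The measure $|\sigma|$ consists of $|\kappa_0|$ on the steep intervals and an atom of mass $f(\tau_j)$ at each finite $\tau_j>0$. Thus $\langle|\sigma|\rangle\le18f$.

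It remains to soften the caps. Let $d(v)=\min\{1,v\}-(1-e^{-v})$. Then $d'(v)=1-e^{-v}$ for $v<1$ and $d'(v)=-e^{-v}$ for $v>1$. Put
$$\kappa_1(u)=\int d'(u/T)\,\frac{\sigma(dT)}{T},\qquad \kappa=\kappa_0+\kappa_1 .$$
We have $\int_0^w\kappa_1=\langle\sigma\rangle(w)-\tilde\sigma(w)$, which gives the representation.

Since $v|d'(v)|\le\min\{1,v\}$, we get $|u\kappa_1(u)|\le18f(u)$. Both $\int|d'(v)|\,dv$ and $\int|d'(v)|\,dv/v$ are at most $2$, so
$$\langle|\kappa_1|\rangle(w)\le\iint\min\Big\{1,\frac{w}{Tv}\Big\}|d'(v)|\,dv\,|\sigma|(dT)\le2\langle|\sigma|\rangle(w)\le36f(w).$$
Adding the bounds gives $\langle\lambda\rangle\le64f\le64n$, so $\lambda$ is finite. The representation itself gives $f\le\langle\lambda\rangle$. ∎

## 3 Counter measurements

All our sketches are built from *saturating counters*. A counter with limit $M$ holds a number in $\{0,\dots,M\}$, and two counters merge by $\min\{M,a+b\}$. The hash functions assign each key a coefficient $A_x\ge0$. An element $(x,v)$ adds a fresh Poisson variable of mean $A_xv$.

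Given the hash functions, the counters are independent, and each has the law of
$$\min\Big\{M,\ \mathrm{Poisson}\Big(\sum_xA_xw_x\Big)\Big\}.$$
The first lemma is the measurement of [8, 18] in this notation.

**Lemma 3.1.** *For every finite measure $\mu\ge0$ and every $t>0$, there is a one-bit counter that equals $0$ with probability $\exp(-t\tilde\mu(W))$.*

*Proof.* Hash each key to a Poisson process of intensity $t\mu$, and let $A_x$ be the sum of $1/T$ over its points $T$. The counter is $0$ with probability $\prod_x\mathsf E\,e^{-A_xw_x}=\prod_xe^{-t\tilde\mu(w_x)}$. ∎

Next we adapt CountSketch [5] so that its counter width does not depend on the size of the data.

**Lemma 3.2.** *Let $1\le B\le P$, where $P\ge2$ is an integer. Let $z=\sum_xw_xA_x$, where the $A_x$ are nonnegative vectors of dimension $P$. There is a table of counters with $O(B\log^2P)$ bits such that:*

1. *If $\sum_i\min\{1,z_i^2\}\le B$, then with probability at least $1-1/P$ the table yields estimates with $|\hat z_i-\min\{z_i,P\}|\le1$ for all $i$.*
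2. *The table is nonzero with probability at most $O(P^2)\sum_i\min\{1,z_i\}$.*

*Proof.* Let $K=200P$ and use $O(\log P)$ independent rows. A row has $\lceil100B\rceil$ buckets, each with two counters of limit $K^2$. Index $i$ is hashed to a uniform counter of the row and contributes $Kz_i$ to its Poisson mean. Part 2 follows from a union bound.

A row estimates index $i$ as $P$ if its counter is at the limit. Otherwise it subtracts the other counter of the bucket, divides by $K$, and truncates to $[0,P]$.

Suppose first that $z_i\le P$. Another index with $z_j\ge1$ shares the bucket with probability at most $0.01$. Now consider only the contributions of $i$ and of the other indices with $z_j<1$.

- The signed sum of these $z_j$ in the bucket has mean $0$ and variance at most $0.01$. Its absolute value exceeds $1/2$ with probability at most $0.04$.
- Given the hashing, the total Poisson mean in the bucket is at most $2KP$. The scaled difference has variance at most $2P/K=0.01$, so it deviates from its mean by more than $1/2$ with probability at most $0.04$.
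- By Markov's inequality, the limit is reached with probability at most $2P/K=0.01$.

The row estimate is therefore within $1$ of $z_i$ with probability at least $0.9$. If $z_i>P$, apply this with $P$ in place of $z_i$. The excess only increases the counter of $i$, which moves the estimate toward $P$. Taking medians over the rows proves part 1. ∎

## 4 Threshold measurements

Fix a function $\kappa\ge0$ with $\langle\kappa\rangle\le64f$ and $w\kappa(w)\le19f(w)$, and a sampling rate $t>0$. Write $F=f(W)$.

### 4.1 An ideal estimator

For integers $a\le\log n$, let
$$I_a=\{T:2^a\le f(T)<2^{a+1}\},\qquad \phi_a(w)=2^{-a}\int_{I_a\cap(0,w]}\kappa .$$
Since $\int_0^T\kappa\le64f(T)$, we have $\phi_a\le128$. Also $0\le w\phi_a'(w)\le38$, and $\sum_a2^a\phi_a(w)=\int_0^w\kappa$.

The hash functions give each key $x$ an independent $\mathrm{Poisson}(t2^a)$ number of *copies of type $a$*, for each $a$. A copy $c$ has type $a(c)$ and weight $w_c=w_x$. Define
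$$Y(y)=\sum_c\min\{y,\phi_{a(c)}(w_c)\},\qquad 0\le y\le128 .$$
Then
$$\mathsf E\,Y(128)=t\sum_x\int_0^{w_x}\kappa .\tag{3}$$
The other values of $y$ are used only in Section 6. We write $\|\cdot\|$ for the supremum over $y$.

Let $Q$ be the number of copies with $2^{a(c)}\le2f(w_c)$. It is Poisson with mean at most $4tF$. Since $f(2w)\le2f(w)$, every other copy has $\phi_{a(c)}(2w_c)=0$. In particular $\|Y\|\le128Q$.

### 4.2 Element mapping

We cannot afford to store the key, the type, or even the exponent of the weight of a copy. Instead, the information needed to evaluate $\phi_a$ is written into the *indices* of an output vector.

**Lemma 4.1.** *For each integer $R\ge8$, there is a table of $O(R\log^3R)$ bits, defined over the copies above, that yields a function $Y_R$ which is constant on each interval $[b/R,(b+1)/R)$. If $tF\le2$, then*
$$\mathsf E\|Y_R-Y\|^2=O(R^{-2}).$$
*The table is nonzero with probability at most $R^{O(1)}tF$.*

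*Proof.* **The output vector.** For $b\ge1$, let $T_{a,b}$ be the least $w$ with $\phi_a(w)\ge b/R$, when it exists. Each type has at most $128R$ such *thresholds*, and $f(T_{a,b})\ge2^a$.

The thresholds are right endpoints of disjoint pieces of $I_a$, each of $\kappa$-mass $2^a/R$. As $\min\{1,w/T\}$ is nonincreasing in $T$,
$$\sum_a2^a\sum_b\min\{1,w/T_{a,b}\}\le R\langle\kappa\rangle(w)\le64Rf(w).\tag{4}$$

We give a copy $c$ of type $a$ a vector $z_c$. For each block $[2^i,2^{i+1})$, $i\in\mathbb Z$, that contains thresholds of type $a$, let $p$ be the number of the first such threshold. The vector has:

- a *gauge* coordinate with index $p$ and value $Rw_c/2^i$;
- for each $T_{a,b}$ in the block, a *flag* coordinate with index $(b,p,o)$ and value $4w_c/2^i$, where $o=\lfloor RT_{a,b}/2^i\rfloor\in[R,2R)$.

All other coordinates are zero. Neither $a$ nor $i$ appears in an index, and there are $O(R^3)$ possible indices.

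Each copy also receives an independent uniform identifier in $[R^8]$. For each identifier, add the vectors of its copies, and concatenate the results. This gives a vector $z$ of the form required by Lemma 3.2, of dimension $P=\Theta(R^{11})$. We apply that lemma with $B=1024R\ln R+1$.

**The load.** Put
$$m_c=\sum_j\min\{1,z_{c,j}\},\qquad v_c=\sum_j\min\{1,z_{c,j}^2\}\le256R .$$
A flag is at most $8w_c/T_{a,b}$, and a gauge is at most $2Rw_c/T_{a,p}$. By (4), $\mathsf E\sum_cm_c=O(R^2tF)$. With Lemma 3.2(2), this proves the last claim of the lemma. From now on assume $tF\le2$.

We claim that $\mathsf E\sum_cv_c=O(R)$. Inequality (4) covers the flags. It also covers gauges with $2^i\le w_c$, because these have $T_{a,p}<2w_c$.

For the remaining gauges, consider a key of weight $w$ and a block with $2^i>w$. A type with a threshold in this block has $2^a\le f(2^{i+1})\le2^{i+1}f(w)/w$. Summing over types, these gauges contribute in expectation at most
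$$4tf(w)\sum_{i:\,2^i>w}\frac{2^i}{w}\min\Big\{1,\Big(\frac{Rw}{2^i}\Big)^2\Big\}\le16Rtf(w).$$
Summing over keys proves the claim.

The copies form a Poisson process, and $e^u-1\le2u$ on $[0,1]$. Hence
$$\mathsf E\exp\Big(\frac{\sum_cv_c}{256R}\Big)\le\exp\Big(\frac{2\,\mathsf E\sum_cv_c}{256R}\Big)=O(1).$$
So $\sum_cv_c\le B-1$ except with probability $O(R^{-4})$.

**Identifier collisions.** Let $\Gamma$ be the sum of $m_cm_{c'}$ over ordered pairs of distinct copies with the same identifier. For a Poisson process,
$$\mathsf E\,\Gamma=R^{-8}\Big(\mathsf E\sum_cm_c\Big)^2=O(R^{-4}).$$
Suppose $\Gamma<1$. Expanding squares gives $\sum_j\min\{1,z_j^2\}\le\sum_cv_c+\Gamma\le B$.

For each identifier in use, choose a copy $c^*$ with the largest $m_c$ and call it *dominant*. If $m$ is the total of $m_c$ over the identifier, then
$$1>\Gamma\ge\sum_cm_c(m-m_c)\ge(m-m_{c^*})^2.$$
Thus the nondominant copies together add less than $1$ to any coordinate.

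Call the outcome *good* if $\Gamma<1$ and all estimates $\hat z_j$ satisfy Lemma 3.2(1). We have shown that this has probability $1-O(R^{-4})$.

**Decoding.** Within each identifier, *accept* flag $(b,p,o)$ if its estimate is at least $3$ and the estimate of gauge $p$ is at least $o-1$. Define
$$Y_R(y)=\min\Big\{R,\ \frac1R\,\#\{\text{accepted flags with }b\le yR\}\Big\}.$$
For a good outcome, two facts hold.

- If a copy has $w_c\ge T_{a,b}$, its flag is at least $4$ and its gauge is at least $o$. The copy is therefore dominant, and the flag is accepted.
- An accepted flag has true value at least $2$, so it is a flag of the dominant copy. The gauge of that copy is at least $o-3>RT_{a,b}/2^i-4$. Hence $w_c\ge(1-4/R)T_{a,b}$, and so $T_{a,b}\le(1+8/R)w_c$.

The number of accepted flags with $b\le yR$ thus lies between
$$\sum_c\big\lfloor R\min\{y,\phi_{a(c)}(w_c)\}\big\rfloor\quad\text{and}\quad\sum_cR\min\{y,\phi_{a(c)}((1+8/R)w_c)\}.$$
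Only the $Q$ copies from Section 4.1 contribute. Using $w\phi_a'\le38$, and allowing for the truncation at $R$,
$$\|Y_R-Y\|\le\frac{304Q}{R}+(128Q-R)_+\le\frac{304Q+(128Q)^2}{R}.$$

For any outcome the error is at most $R+128Q$. Since $\mathsf EQ^4=O(1)$, Cauchy–Schwarz shows that the bad outcomes also contribute $O(R^{-2})$ to the mean squared error. ∎

### 4.3 Combining precisions

A *unit* is a group of counters whose randomness is independent of all other units.

**Lemma 4.2.** *There is a collection of units, each consisting of one or two tables from Lemma 4.1, whose sizes $s_u$ satisfy $\sum_us_u\log(2s_u)=O(\epsilon^{-2})$. If $tF\le2$, it yields $\hat Y$ with $\|\hat Y-\mathsf EY\|\le\epsilon$ with probability at least $0.9$.*

*Proof.* Let $J=\lceil\log(1/\epsilon)\rceil+3$. Put $D_3=Y_8$ and $D_j=Y_{2^j}-Y_{2^{j-1}}$ for $3<j\le J$, where the two tables use *the same copies*. Lemma 4.1 gives $\mathsf E\|D_j\|^2=O(4^{-j})$.

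Let $\bar D_j$ be the average of $k_j=\lceil\epsilon^{-2}2^{-3j/2}\rceil$ independent instances of $D_j$, and let $\hat Y=\sum_j\bar D_j$. The expectations telescope to $\mathsf EY_{2^J}$, so $\|\mathsf E\hat Y-\mathsf EY\|=O(\epsilon)$.

Nemirovski's inequality [10] states that independent centered vectors $X_i\in\mathbb R^d$ satisfy
$$\mathsf E\Big\|\sum_iX_i\Big\|_\infty^2=O(\log 2d)\sum_i\mathsf E\|X_i\|_\infty^2.$$
The function $D_j$ is constant on each of $O(2^j)$ fixed intervals. Therefore
$$\mathsf E\|\hat Y-\mathsf E\hat Y\|=O\Big(\sum_j\sqrt{j4^{-j}/k_j}\Big)=O\Big(\epsilon\sum_j\sqrt j\,2^{-j/4}\Big)=O(\epsilon).$$
The sizes satisfy
$$\sum_us_u\log(2s_u)=O\Big(\sum_{j\le J}k_j2^jj^4\Big)=O(\epsilon^{-2}+2^JJ^4)=O(\epsilon^{-2}).$$
Rescale $\epsilon$ by a constant and apply Markov's inequality. ∎

## 5 Double-logarithmic size sketches

We now prove Theorem 1.1. Take $\sigma,\kappa,\lambda$ from Lemma 2.1, and split $\sigma$ and $\kappa$ into positive and negative parts $\sigma_\pm$ and $\kappa_\pm$. Assume $W$ is nonempty, so that $1\le F\le n$, and put $\ell_0=\lfloor\log F\rfloor$.

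### 5.1 The uncompressed sketch

For each *level* $\ell=0,\dots,\lfloor\log n\rfloor$, keep the following independent units at rate $t=2^{-\ell}$:

1. $m=O(\log(1/\delta))$ bits from Lemma 3.1 for $\lambda$;
2. $O(\epsilon^{-2}\log(1/\delta))$ such bits for each of $\sigma_\pm$;
3. $O(\log(1/\delta))$ collections from Lemma 4.2, with accuracy $2^{-13}\epsilon$, for each of $\kappa_\pm$.

Let $\hat\ell$ be the highest level at which at least a quarter of the bits in item 1 are set. If there is no such level, output $0$; this also handles empty data.

At level $\ell_0$ each of these bits is set with probability at least $1-e^{-(1-1/e)}>0.46$. So $\hat\ell\ge\ell_0$ except with probability $e^{-\Omega(m)}$. At level $\ell_0+i$ each bit is set with probability at most $2^{7-i}$, so a quarter of them are set with probability at most $2^m2^{(7-i)m/4}$. Summing over $i\ge12$, with probability at least $1-\delta/3$ we have
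$$\ell_0\le\hat\ell\le\ell_0+11.$$
In that case $t=2^{-\hat\ell}$ satisfies $2^{-11}\le tF\le2$.

Items 2 and 3 are independent of $\hat\ell$. A bit for $\sigma_\pm$ is zero with probability $e^{-t\tilde\sigma_\pm(W)}\ge e^{-128}$. By Hoeffding's inequality, minus the natural logarithm of the fraction of zeros estimates $t\tilde\sigma_\pm(W)$. By (3), the median of the values $\hat Y(128)$ estimates $t\sum_x\int_0^{w_x}\kappa_\pm$.

With suitable constants, all four additive errors are at most $2^{-13}\epsilon$ with probability at least $1-\delta/3$. By Lemma 2.1, the signed sum of the four estimates, divided by $t$, is then within $\epsilon F$ of $F$.

### 5.2 Compression

We use a shared cut-off level, as in [2, 15]. A *tower* $u$ consists of the instances of one unit at all levels. Its height $h_u$ is one more than its highest nonzero level, or $0$ if it has none. Define
$$\mathrm{cost}(\ell)=\sum_us_u(h_u-\ell)_+ .$$
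Fix a budget $S=O(\epsilon^{-2}\log(1/\delta))$, and let $\ell^*$ be the least $\ell\ge0$ with $\mathrm{cost}(\ell)\le S$.

Store $\ell^*$. For each tower, store $(h_u-\ell^*)_+$ in unary, followed by its counters at levels $\ell^*,\dots,h_u-1$. This always takes at most $\log\log n+O(S)$ bits, and it determines every counter at levels $\ell\ge\ell^*$.

**Composability.** A merge replaces each height by the larger of the two heights. So the cut-off of a sum is at least the larger of the two cut-offs. From that level upward, the two compressed states determine all counters of the sum, and hence its costs and its cut-off. The compression of a sum is thus a function of the two compressions. The compressed states therefore form a quotient of the monoid of counters, which is again a commutative monoid.

**The needed levels survive.** By Lemmas 3.1 and 4.1, tower $u$ is nonzero at level $\ell$ with probability at most $(2s_u)^{O(1)}2^{-\ell}F$. Consequently
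$$(h_u-\ell_0)_+\le O(\log 2s_u)+\xi_u,$$
where the $\xi_u$ are independent nonnegative integers with $\Pr[\xi_u\ge i]\le2^{-i}$.

For $0\le\vartheta\le1/2$ we have $\mathsf Ee^{\vartheta\xi_u}\le1/(2-e^\vartheta)\le e^{3\vartheta}$. Apply Markov's inequality to $\exp(\sum_us_u\xi_u/(2s_{\max}))$. With probability at least $1-\delta/3$,
$$\sum_us_u\xi_u\le3\sum_us_u+2s_{\max}\ln(3/\delta).$$
By Lemma 4.2, $s_{\max}=O(\epsilon^{-2})$ and $\sum_us_u\log(2s_u)=O(\epsilon^{-2}\log(1/\delta))$. For a large enough constant in $S$, this gives $\mathrm{cost}(\ell_0)\le S$, that is, $\ell^*\le\ell_0$.

Run the estimator of Section 5.1 on the stored levels. When $\ell^*\le\ell_0\le\hat\ell$, it gives the same answer as on the uncompressed sketch. The total failure probability is at most $\delta$, which proves Theorem 1.1. ∎

## 6 Full range measurements

*Proof of Theorem 1.2.* Let $\delta'=\delta/(2\log n+2)$. For each $\tau=2^i\in[1,n]$, build the sketch of Section 5 for $f=\mathsf{cap}_\tau$ with failure probability $\delta'$.

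At each level, add $O(\log(1/\delta'))$ collections from Lemma 4.2 for $\kappa=\mathbf 1_{[\tau,2\tau)}$, and enlarge the budget by a constant factor. This $\kappa$ is admissible, since $\langle\kappa\rangle\le f$ and $w\kappa\le2f$. Only type $a=i$ contributes, and $\phi_i(w)=\min\{1,(w/\tau-1)_+\}$. Hence
$$\mathsf EY(y)=t\big(\mathsf{cap}_{(1+y)\tau}(W)-\mathsf{cap}_\tau(W)\big),\qquad 0\le y\le1 .$$
Take pointwise medians at level $\hat\ell$. With probability at least $1-2\delta'$, we obtain $\mathsf{cap}_T(W)$ for all $T\in[\tau,2\tau]$ within $O(\epsilon)\,\mathsf{cap}_\tau(W)\le O(\epsilon)\,\mathsf{cap}_T(W)$. A union bound over $\tau$ covers all $T\in[1,n]$.

Now let $f$ be nonnegative and concave. Making it linear on $[0,1]$ and constant beyond $n$ preserves concavity and $f(W)$. Then $f=\int_{[1,n]}\mathsf{cap}_T\,(-df'(T))$ is a nonnegative combination of caps, which is the capping transform of [8]. The same combination of estimates has relative error $O(\epsilon)$.

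Rescale $\epsilon$. There are $O(\log n)$ sketches, each of size $O(\epsilon^{-2}\log(1/\delta'))$. ∎

## 7 Matching lower bounds

The bound $\Omega(\epsilon^{-2}\log(1/\delta))$ for distinct counting is due to Jayram and Woodruff [14]. The gain from solving many instances simultaneously is due to Molinaro, Woodruff and Yaroslavtsev [16]. We use their ideas and include a direct proof of the form we need.

**Lemma 7.1.** *Let $\delta\le1/64$ and $q=\lfloor L/\delta\rfloor$. Alice has $\Xi\in[q]^{L\times k}$, and Bob has $j\in[k]$ and $Y\in[q]^L$. Suppose that after one message, with public coins, Bob decides for all $i\le L$ whether $\Xi_{ij}=Y_i$, and that on every input all answers are right with probability at least $1-\delta$. Then the message has $\Omega(kL\log q)$ bits.*

*Proof.* All information quantities are conditioned on the coins. Let $\Xi$ be uniform, and let the message $\Pi$ have $s$ bits. The columns are independent, so some column $X$ has $I(\Pi;X)\le s/k$. Give Bob its number.

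Draw fair bits $S_i$. Let $Y_i=X_i$ if $S_i=1$, and let $Y_i$ be independent and uniform otherwise. Put $V_i=(X_{<i},S_{-i},Y_{-i})$, which is independent of $X_i$. Since $(S,Y)$ is independent of $\Pi$ given $X$, the chain rule gives
$$I(\Pi;X)\ge I(\Pi;X\mid S,Y)=\frac12\sum_iI(\Pi;X_i\mid V_i).$$

Let $p_i$ be the probability that Bob's first wrong answer is the $i$th, so $\sum_ip_i\le\delta$. Let $\mathcal L_i$ be the set of values which, substituted for $Y_i$, make his first $i-1$ answers right and his $i$th answer "equal". This set is determined by $\Pi$, $V_i$ and the coins. It satisfies
$$\Pr[X_i\notin\mathcal L_i]\le\delta,\qquad p_i\ge\frac{\mathsf E|\mathcal L_i\setminus\{X_i\}|}{2q}.$$
Revealing whether $X_i\in\mathcal L_i$ and using Jensen's inequality,
$$H(X_i\mid\Pi,V_i)\le1+\delta\log q+\log(1+2qp_i).$$
The last term averages to at most $\log3$ over $i$. Hence $s/k\ge\frac L2((1-\delta)\log q-3)$, and $\log q\ge6$. ∎

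**Lemma 7.2.** *For odd $k$ and $q\ge2$, there are $d=O(k^2\log q)$ and sets $A(\xi),B(j,y)\subseteq[d]$, indexed by $\xi\in[q]^k$ and $(j,y)\in[k]\times[q]$, such that any estimate of $|A(\xi)\cap B(j,y)|$ with error less than $d/(32\sqrt k)$ determines whether $\xi_j=y$.*

*Proof.* For each point of $[d]$, draw independent signs $r_{j,y}$. Put the point in $B(j,y)$ if $r_{j,y}=1$, and in $A(\xi)$ if $\sum_jr_{j,\xi_j}>0$.

If $\xi_j\ne y$, the point lies in both sets with probability $1/4$. Otherwise this probability is
$$\frac14+\frac14\binom{k-1}{(k-1)/2}2^{1-k}\ge\frac14+\frac1{8\sqrt k}.$$
By Hoeffding's inequality and a union bound over the $kq^{k+1}$ pairs, some outcome has every intersection within $d/(32\sqrt k)$ of its mean. ∎

*Proof of Theorem 1.3.* Taking medians of a constant number of repetitions, we may assume $\delta\le1/64$. Choose an odd $k\approx c\epsilon^{-2}$ with $c$ small. In the problem of Lemma 7.1, Alice forms $A_i=A(\Xi_{i,\cdot})$ and Bob forms $B_i=B(j,Y_i)$. Alice sends her sketch, and Bob merges it with his own.

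*One statistic.* Take $L=1$. Since $f(w)/w$ is nonincreasing and not constant, some $u\ge1$ has $f(2u)<2f(u)$. Both players insert their sets with value $u$, and Alice pads hers to $d$ keys using new keys. Then
$$f(W)=(d+|B_1|)f(u)-\big(2f(u)-f(2u)\big)|A_1\cap B_1|\le2df(u)\le n .$$
Bob learns the intersection within $O_f(\epsilon d)$. The two lemmas give size $\Omega_f(\epsilon^{-2}\log(1/\delta))$. The bound $\log\log n-O(1)$ is the case $u=j=1$ of Theorem 8.1 below.

*All concave statistics.* Take $L=\lfloor\frac14\log n\rfloor$. Represent each point of instance $i$ by $2^{L-i}$ keys of its own, inserted with value $4^i$. Then $\mathsf{Sum}(W)\le4d\,4^L\le n$.

Let $T=2\cdot4^i$. All weights are powers of two, and the keys of weight $T$ are those of $A_i\cap B_i$. Hence
$$3\,\mathsf{cap}_T(W)-2\,\mathsf{cap}_{T/2}(W)-\mathsf{cap}_{2T}(W)=2^{L+i+1}|A_i\cap B_i|.$$
Each of the three statistics is at most
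$$\sum_{i'\le i}2d\,2^{L+i'}+\sum_{i'>i}d\,2^{L-i'}4^{i+1}\le8d\,2^{L+i}.$$
Bob therefore learns all $L$ intersections within $O(\epsilon d)$, and the size is $\Omega(\epsilon^{-2}L\log(L/\delta))$. ∎

## 8 The limits of composable sketching

We show that superlinear growth costs bits *in addition to* the $\log\log n$ needed to represent the answer.

**Theorem 8.1.** *Let $f$ be nondecreasing. Let $u\ge1$, and let $j\ge1$ be an integer with $f(ju)\le\sqrt n$ and $\Lambda=f(ju)/(jf(u))\ge1$. A composable sketch that estimates $f(W)$ within a factor $A\ge1$ with probability $2/3$ has size at least*
$$\log\log n+\tfrac13\log\Lambda-O_A(1).$$

The proof rests on a stability property of random sums, with no dependence on the size of the monoid.

**Lemma 8.2.** *Let $\nu$ be a distribution on a finite commutative monoid. Let the walk $(X_a)_{a\ge0}$ start at $0$ and add independent samples from $\nu$ at the times of a unit-rate Poisson process. Let $a$ be uniform in $[N,2N]$, independently of the walk. Let $Z$ be the sum of a random multiset, independent of both, in which each $m$ occurs at most $\eta N\nu(m)$ times in expectation. Then for every state $s$,*
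$$\Pr[X_a+Z=s]\ge\Pr[X_a=s]-5\eta^{1/3}.$$

The terms of $Z$ may depend on one another arbitrarily.

*Proof.* We may assume $0<\eta\le1$. Put $\alpha=\eta^{1/3}$.

**Reduction to a group.** Let $H$ be the set of states that can reach $s$, and can be reached from $s$, by addition. A walk that leaves $H$ never returns. For $h\in H$, the states $h+m$ and $s+m$ reach each other. So adding $m$ maps $H$ either into $H$ or entirely outside $H$. Call $m$ *inner* or *outer* accordingly.

If $m$ is inner, choose $m'$ with $s+m+m'=s$. Then $h+m+m'=h$ for all $h\in H$, so $m$ permutes $H$. These permutations generate a transitive abelian group $G$, the Schützenberger group of $H$. A transitive abelian permutation group acts regularly, so for each $h\in H$ a unique $g_h\in G$ takes $h$ to $s$.

Let $\beta$ be the $\nu$-mass of the outer elements. The expected time the walk spends in $H$ is at most $1/\beta$. If $N\beta\ge\eta^{-1/2}$, then $\Pr[X_a=s]\le\sqrt\eta$ and we are done. Otherwise, $Z$ has an outer term with probability at most $\sqrt\eta$.

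Let $X'=X_{a-\alpha N}$. Let $\mathcal E$ be the event that $X'\in H$ and no outer step occurs during $(a-\alpha N,a]$. If $X_a=s$ and $\mathcal E$ fails, the walk first enters $H$ during this window. That has probability at most $\alpha$.

Let $V\in G$ be the combined action of the inner steps in the window, and let $V'\in G$ be that of the inner terms of $Z$. Then $V$, $V'$ and $(\mathcal E,X')$ are independent, and
$$\Pr[X_a=s]\le\Pr[\mathcal E,\ V=g_{X'}]+\alpha,$$
$$\Pr[X_a+Z=s]\ge\Pr[\mathcal E,\ V+V'=g_{X'}]-\sqrt\eta .$$
Since $\alpha+\sqrt\eta+\sqrt{6\eta/\alpha}\le5\eta^{1/3}$, it suffices to prove
$$|\Pr[V+V'=g]-\Pr[V=g]|\le\sqrt{6\eta/\alpha}\qquad\text{for all }g\in G.\tag{5}$$

**The group case.** The variable $V$ is compound Poisson, say with intensities $\pi(g)$. The expected number of terms of $V'$ equal to $g$ is at most $(\eta/\alpha)\pi(g)$. For a character $\chi$ of $G$, put
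$$\zeta_g=|1-\chi(g)|,\qquad \psi=\tfrac12\sum_g\pi(g)\zeta_g^2,\qquad \omega=|\mathsf E\chi(V)|=e^{-\psi}.$$
Write $\mathrm{av}$ for the average over characters, and let $\gamma=\mathrm{av}\,\omega\in(0,1]$. By Fourier inversion, the left side of (5) is at most
$$\mathrm{av}\big(\omega\,|1-\mathsf E\chi(V')|\big)\le\min\Big\{2\gamma,\ \frac\eta\alpha\sum_g\pi(g)\,\mathrm{av}(\omega\zeta_g)\Big\}.\tag{6}$$

We claim that $\mathrm{av}(\omega\zeta_g)\le(3/\gamma)\,\mathrm{av}(\omega\zeta_g^2)$. If $g$ has order $q$, then $\chi(g)$ is uniform on the $q$th roots of unity, and a root that is $l\le q/2$ steps away from $1$ has distance at least $4l/q$ from it.

- If $q\le4/\gamma$, every nonzero $\zeta_g$ is at least $\gamma$, and the claim follows.
- If $q>4/\gamma$, the fraction of characters with $\zeta_g<\gamma/2$ is at most $\gamma/4+1/q\le\gamma/2$. As $\omega\le1$, this gives $\mathrm{av}(\omega\zeta_g^2)\ge\gamma^3/8$. The claim then follows from the Cauchy–Schwarz bound $\mathrm{av}(\omega\zeta_g)\le(\gamma\,\mathrm{av}(\omega\zeta_g^2))^{1/2}$.

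The sum in (6) is therefore at most $(6/\gamma)\,\mathrm{av}(\psi e^{-\psi})\le3/\gamma$. Bounding the minimum in (6) by the geometric mean proves (5). ∎

*Proof of Theorem 8.1.* Since $\Lambda\le\sqrt n$, we may assume that $n$ is large in terms of $A$. Let $\Phi$ range over the powers of $7A^2$ in $[C\sqrt n,\ n/(8A^2)]$, where $C$ is a large constant. There are $\Omega_A(\log n)$ such values. Put $N=\Phi/f(u)\ge C$, and define two random data sets.

- $W_0$ has $\mathrm{Poisson}(a)$ elements of value $u$, where $a$ is uniform in $[N,2N]$.
- $W_1$ is $W_0$ together with $r=\lceil4A^2\Phi/f(ju)\rceil$ further keys, each with $j$ elements of value $u$.

All keys are drawn independently and uniformly from a sufficiently large set. With probability at least $0.99$, the drawn keys are distinct and
$$\Phi/2\le f(W_0)\le3\Phi,\qquad 4A^2\Phi\le f(W_1)\le8A^2\Phi\le n.$$

Let $E_\Phi$ be the set of states whose estimate lies in $[\Phi/(2A),3A\Phi]$. It depends on the hash functions. The sketch of $W_0$ lies in $E_\Phi$ with probability at least $2/3-0.01$. The sketch of $W_1$ does so with probability at most $1/3+0.01$.

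Fix the hash functions, and let $\nu$ be the law of the image of $(x,u)$ for a random key $x$. The two sketches are then $X_a$ and $X_a+Z$ as in Lemma 8.2, with $\eta=rj/N\le5A^2/\Lambda$. Sum that lemma over $E_\Phi$ and average over the hash functions. This gives $5\eta^{1/3}\,\mathsf E|E_\Phi|\ge0.3$.

The sets $E_\Phi$ are disjoint for different $\Phi$. So for some choice of hash functions there are $\Omega_A(\Lambda^{1/3}\log n)$ states. ∎

For example, $w^p$ with fixed $p>1$ needs $\Omega(\log n)$ bits, and $w\log(1+w)$ needs $\frac43\log\log n-O(1)$ bits.

*Proof of Theorem 1.4.* If $f$ is within a constant factor of a nonnegative concave $g$, apply Theorem 1.1 to $g/g(1)$ with the bound $O(n)$ and $\epsilon=\delta=1/3$.

Conversely, suppose the sketches exist. For each $u$ and $j$, apply Theorem 8.1 with $n$ large. This shows that $f(ju)/(jf(u))$ is bounded uniformly in $u$ and $j$. Taking $j=\lceil v/u\rceil$ and using monotonicity, there is $C\ge1$ with $f(v)\le C(v/u)f(u)$ for all $1\le u\le v$. Define
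$$g(w)=\inf_{u\ge1}f(u)(1+w/u),$$
which is nonnegative and concave. For $w\ge1$, the choice $u=w$ gives $g(w)\le2f(w)$. For $u\ge w$ we have $f(u)\ge f(w)$, and for $u<w$ we have $f(u)w/u\ge f(w)/C$. Hence $g(w)\ge f(w)/C$. ∎

## 9 Conclusion

Hard caps, all concave statistics, and all other sublinear statistics can be sketched composably in the same asymptotic size as the distinct count. This settles the tradeoff for capping functions asked about in [8]. Theorem 1.4 confirms one precise form of the suspicion raised there: among nondecreasing functions, size $\log\log n+O(1)$ reaches exactly the sublinear ones, up to constant factors.

Our constants are large, and we have not addressed element processing time. We also leave open which functions within a constant factor of a concave one admit size $\log\log n+O_\epsilon(1)$ for every $\epsilon$. Sampling by random thresholds, as in precision sampling [1], and the rounding methods of [17] may be useful for these questions.
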